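\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[numbers,sort&compress]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Yud}{Yudovich's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability of Lane-Emden flows]{A short proof of the stability of 2D Euler flows given by least energy solutions of the Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of G. Wang: in a smooth, bounded, simply-connected planar domain, the steady Euler flows given by least energy solutions of the Lane-Emden equation are orbitally stable in the $L^s$ norm of the vorticity for every $s\in(1,+\infty)$. His theorems on the energy norm and on isolated solutions are recovered as well. The proof combines the remainder in Young's inequality with a truncation of the vorticity. It involves no maximization problem for the vorticity, no auxiliary transport equation and no theory of rearrangement classes.
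\end{abstract}

\maketitle

\section{Introduction}

\subsection{The vorticity equation and its invariants}
Throughout, $D\subset\mathbb R^2$ is a smooth, bounded, simply-connected domain, and $\|\cdot\|_r$ is the norm of $L^r(D)$. The vorticity $\omega$ of an ideal fluid confined to $D$ obeys
\begin{equation}\label{ve}
\partial_t\omega+\nabla^\perp\mathcal G\omega\cdot\nabla\omega=0,
\end{equation}
where $\nabla^\perp=(\partial_{x_2},-\partial_{x_1})$ and $\mathcal G$ is the inverse of $-\Delta$ with zero Dirichlet data.

Let $1<r<+\infty$. The operator $\mathcal G$ is bounded from $L^r(D)$ to $W^{2,r}(D)$ (see \cite[Chapter 9]{GT}). In dimension two, the Rellich-Kondrachov theorem therefore shows that
\begin{equation}\label{cpt}
\mathcal G:L^r(D)\to H^1_0(D)\cap C(\bar D)\quad\mbox{is compact.}
\end{equation}
In particular, the \emph{energy norm} $\|w\|_E:=\|\nabla\mathcal Gw\|_2$ satisfies
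\begin{equation}\label{en}
\|w\|_E\leq C_r\|w\|_r.
\end{equation}
We work with bounded vorticities, for which the following classical result is available; see \cite{Y,B,MP}.

\begin{Yud}
Each $\omega_0\in L^\infty(D)$ is the initial value of a unique weak solution $\omega\in L^\infty((0,+\infty)\times D)$ of \eqref{ve}. It lies in $C([0,+\infty);L^r(D))$ for all $r\in[1,+\infty)$. For every $t\geq0$, the function $\omega(t)$ has the same energy and the same distribution function as $\omega_0$, so that
\begin{equation}\label{cons}
\|\omega(t)\|_E=\|\omega_0\|_E,\qquad \int_DF(\omega(t))dx=\int_DF(\omega_0)dx\quad\forall\,F\in C(\mathbb R).
\end{equation}
\end{Yud}

\subsection{Steady flows and orbital stability}
If $u\in C^2(\bar D)$ vanishes on $\partial D$ and solves $-\Delta u=g(u)$ with $g$ continuous, then $-\Delta u$ is a steady solution of \eqref{ve}. Indeed, $g(u)\nabla^\perp u=\nabla^\perp\int_0^ug$ is divergence-free.

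\begin{definition}
Let $\mathcal M,\mathcal P\subset L^\infty(D)$, where $\mathcal M$ consists of steady solutions, and let $\|\cdot\|$ be a norm. We call $\mathcal M$ \emph{orbitally stable} in $\|\cdot\|$ under perturbations in $\mathcal P$ if to each $\varepsilon>0$ there corresponds $\delta>0$ such that
\[
\omega_0\in\mathcal P,\quad\inf_{w\in\mathcal M}\|\omega_0-w\|<\delta\quad\Longrightarrow\quad\inf_{w\in\mathcal M}\|\omega(t)-w\|<\varepsilon\quad\forall\,t\geq0.
\]
A steady solution $\tilde\omega$ is \emph{stable} if $\{\tilde\omega\}$ is orbitally stable.
\end{definition}

The first general criteria for such flows are due to Arnol'd \cite{A}, and were extended by Wolansky and Ghil \cite{WG} and by Wang \cite{W22}. The criterion of \cite{W22} covers increasing $g$ for which $-\Delta-g'(u)$ is a nonnegative operator. In another direction, Burton \cite{B} proved the stability of strict local maximizers of the energy in a rearrangement class. A recent version of his criterion, for sets of maximizers, is in \cite[Section 4]{WWZ}.

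\subsection{Least energy solutions}
Fix $p\in(1,+\infty)$, and let $q=1+1/p$ be the exponent conjugate to $p+1$. With the Lane-Emden problem
\begin{equation}\label{le}
-\Delta u=|u|^{p-1}u\ \mbox{ in }D,\qquad u=0\ \mbox{ on }\partial D,
\end{equation}
one associates the functional and the Nehari manifold
\[
\mathcal I(\phi)=\frac12\|\nabla\phi\|_2^2-\frac1{p+1}\|\phi\|_{p+1}^{p+1},\qquad
\mathcal N=\left\{\phi\in H^1_0(D)\setminus\{0\}\mid\|\nabla\phi\|_2^2=\|\phi\|_{p+1}^{p+1}\right\}.
\]
It is a textbook fact \cite[\S2.3.2]{BS} that $\mathcal I$ has minimizers on $\mathcal N$, and that they solve \eqref{le} and have constant sign. They are the \emph{least energy solutions}. We denote their set by $\mathcal L_p$, and put $\mathcal W_p=\{-\Delta u\mid u\in\mathcal L_p\}$.

On $\mathcal N$ we have $\mathcal I(\phi)=\frac{p-1}{2(p+1)}\|\nabla\phi\|_2^2$. Hence $\mathcal L_p$ is also the set of minimizers in
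\begin{equation}\label{m}
m:=\min_{\phi\in\mathcal N}\|\nabla\phi\|_2^2>0.
\end{equation}
For $u\in\mathcal L_p$ and $w=-\Delta u=|u|^{p-1}u$, it follows that
\begin{equation}\label{id}
\|w\|_E^2=\|u\|_{p+1}^{p+1}=\|w\|_q^q=m.
\end{equation}
By \eqref{cpt}, $\|w\|_\infty=\|\mathcal Gw\|_\infty^p\leq C\|w\|_q^p$, and so
\begin{equation}\label{M}
M:=\sup_{w\in\mathcal W_p}\|w\|_\infty<+\infty.
\end{equation}
Finally, we set $\mathcal S_p=\{w\in L^q(D)\mid\|w\|_q^q\leq m\}$.

\begin{remark}
The quadratic form of $-\Delta-p|u|^{p-1}$ takes the value $(1-p)m<0$ at $u\in\mathcal L_p$. Thus the criterion of \cite{W22} does not apply to these flows.
\end{remark}

\subsection{Main results}
The three theorems below are due to Wang \cite{W}, whose main result is the first one. Our contribution is their proof.

\begin{theorem}\label{thm1}
For every $s\in(1,+\infty)$, the set $\mathcal W_p$ is orbitally stable in $\|\cdot\|_s$ under perturbations in $L^\infty(D)$.
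\end{theorem}

\begin{theorem}\label{thm2}
The set $\mathcal W_p$ is orbitally stable in $\|\cdot\|_E$ under perturbations in $\mathcal S_p\cap L^\infty(D)$.
\end{theorem}

\begin{theorem}\label{thm3}
If $\tilde\omega$ is an isolated point of $\mathcal W_p$ in $L^1(D)$, then $\tilde\omega$ is stable in each of the two senses above.
\end{theorem}

Theorem \ref{thm3} applies, for instance, to convex domains. There the positive least energy solution is unique \cite{L}, so $\mathcal W_p$ has exactly two elements.

The proof of Theorem \ref{thm1} in \cite{W} has three stages. First, the energy is maximized over $\mathcal S_p$. One proves that maximizers exist and have a sign, derives their Euler-Lagrange equation, and computes the multiplier, in order to identify them with $\mathcal W_p$. Second, maximizing sequences are shown to be compact by uniform convexity. Third, general perturbations are handled by Burton's ``followers'' \cite{B}, which requires solving a linear transport equation along each perturbed flow. Theorem \ref{thm2} is then deduced from Theorem \ref{thm1}. Criteria of Burton's type offer another route to stability, but they take a variational characterization as their input, and so leave the first stage in place.

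We replace the first two stages by the single estimate \eqref{key}. It shows both that a limit of stream functions is a least energy solution and that the vorticities converge almost everywhere. We replace the third stage by cutting off the vorticity at the height $M$. The cut-off also reduces convergence in $L^s$, for all $s$ at once, to the dominated convergence theorem.

These tools have precedents. Passing between a Sobolev inequality and its dual by the Legendre transform goes back to Lieb \cite{Lieb}. Carlen \cite{C} used this duality to transfer stability estimates, and the Legendre transform also underlies the supporting functionals of \cite{WG}. Choi and Lim \cite{CL} cut off the vorticity to make their stability estimates for radial vortices independent of $\|\omega_0\|_\infty$, and cut-off Casimirs are used in \cite{WWZhu}. Deducing orbital stability from compactness is the scheme of Cazenave and Lions \cite{CaL}, followed also in \cite{B,W}.

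Section 2 contains the compactness statement, and Section 3 derives Theorems \ref{thm1} and \ref{thm2} from it. Theorem \ref{thm3} is proved in Section 4. Section 5 treats the exponents $0<p\leq1$.

\section{Compactness from Young's inequality}

The aim of this section is the following proposition.

\begin{proposition}\label{prop}
Let $\{z_n\}\subset L^q(D)$ satisfy
\[
\limsup_{n\to+\infty}\|z_n\|_q^q\leq m,\qquad\lim_{n\to+\infty}\|z_n\|_E^2=m.
\]
Then a subsequence converges to an element of $\mathcal W_p$, both in the energy norm and almost everywhere.
\end{proposition}

The minimality of least energy solutions enters only through the next lemma.

\begin{lemma}\label{lem}
If $u\in H^1_0(D)$ and $\|\nabla u\|_2^2=m\leq\|u\|_{p+1}^{p+1}$, then $u\in\mathcal L_p$.
\end{lemma}

\begin{proof}
Define $\tau\in(0,1]$ by $\tau^{p-1}\|u\|_{p+1}^{p+1}=m$. Then $\tau u\in\mathcal N$, so $\tau^2m\geq m$ by \eqref{m}. Hence $\tau=1$, and $u$ is a minimizer in \eqref{m}.
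\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{cpt}, we may assume that $\mathcal Gz_n\to u$ in $H^1_0(D)$. Then
\[
\|\nabla u\|_2^2=m,\qquad\int_Dz_nu\,dx=\int_D\nabla\mathcal Gz_n\cdot\nabla u\,dx\to m.
\]
Consider the remainder in Young's inequality,
\[
Y(a,b)=\frac{|a|^q}{q}+\frac{|b|^{p+1}}{p+1}-ab\geq0,\qquad a,b\in\mathbb R.
\]
Since $1-\frac1q=\frac1{p+1}$, we have
\begin{equation}\label{key}
0\leq\limsup_{n\to+\infty}\int_DY(z_n,u)dx\leq\frac mq+\frac{\|u\|_{p+1}^{p+1}}{p+1}-m=\frac{\|u\|_{p+1}^{p+1}-m}{p+1}.
\end{equation}
Lemma \ref{lem} now gives $u\in\mathcal L_p$. Thus $\bar w:=-\Delta u=|u|^{p-1}u$ belongs to $\mathcal W_p$, and $\|z_n-\bar w\|_E=\|\nabla(\mathcal Gz_n-u)\|_2\to0$.

By \eqref{id}, the right-hand side of \eqref{key} is zero. So $Y(z_n,u)\to0$ in $L^1(D)$, and almost everywhere along a subsequence. The function $a\mapsto Y(a,b)$ vanishes at $|b|^{p-1}b$ and is strictly monotone on each side of this point. Therefore $z_n\to\bar w$ almost everywhere along that subsequence.
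\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Fix the norm $\|\cdot\|$ and the perturbation class of either theorem. Take initial data $\omega_0^n$ in this class, elements $\bar w_n\in\mathcal W_p$ and times $t_n\geq0$, with
\[
\delta_n:=\|\omega_0^n-\bar w_n\|\to0.
\]
Let $w_n$ be the value at time $t_n$ of the solution starting from $\omega_0^n$. If stability failed, these could be chosen so that $w_n$ stays at a fixed positive distance from $\mathcal W_p$. It thus suffices to find a subsequence of $\{w_n\}$ that converges in $\|\cdot\|$ to an element of $\mathcal W_p$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $T(a)=\max\{-M,\min\{a,M\}\}$ and $z_n=T(w_n)$. For $a\in\mathbb R$ and $|b|\leq M$,
\[
|a-T(a)|\leq|a-b|,\qquad\big||T(a)|^q-|b|^q\big|\leq qM^{q-1}|a-b|.
\]
By \eqref{M}, we may take $a=\omega_0^n(x)$ and $b=\bar w_n(x)$. Together with \eqref{cons} and \eqref{id}, this gives
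\begin{align}
\|w_n-z_n\|_s&=\|\omega_0^n-T(\omega_0^n)\|_s\leq\delta_n,\label{tail}\\
\|z_n\|_q^q&=\|T(\omega_0^n)\|_q^q=m+O(\delta_n).\notag
\end{align}
By \eqref{en} with $r=s$, \eqref{tail}, \eqref{cons} and \eqref{id},
\[
\|z_n\|_E=\|w_n\|_E+O(\delta_n)=\|\omega_0^n\|_E+O(\delta_n)=\sqrt m+O(\delta_n).
\]
Proposition \ref{prop} yields a subsequence along which $z_n\to\bar w\in\mathcal W_p$ almost everywhere. Since $|z_n|\leq M$, the convergence holds in $L^s(D)$. By \eqref{tail}, $w_n\to\bar w$ in $L^s(D)$ along the same subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here \eqref{cons} and \eqref{id} give $\|w_n\|_q^q=\|\omega_0^n\|_q^q\leq m$ and $\|w_n\|_E=\|\omega_0^n\|_E\to\sqrt m$. Apply Proposition \ref{prop} to $z_n=w_n$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm1} uses the Euler equation only through the conservation of three numbers: $\|\omega\|_E$, $\|T(\omega)\|_q$ and $\|\omega-T(\omega)\|_s$. It applies to any class of solutions in $L^s(D)$ that conserves them.
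\end{remark}

\section{Proof of Theorem \ref{thm3}}

We use the usual continuity argument, as in \cite{W}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\|\cdot\|$ be $\|\cdot\|_s$ or $\|\cdot\|_E$. In both cases
\[
\|w-\tilde\omega\|_1\leq C\|w-\tilde\omega\|\quad\forall\,w\in\mathcal W_p.
\]
For $\|\cdot\|_s$ this is H\"older's inequality. For $\|\cdot\|_E$, equation \eqref{le} and the bound \eqref{M} give $|w-\tilde\omega|\leq pM^{1-1/p}|\mathcal G(w-\tilde\omega)|$, and Poincar\'e's inequality applies. Hence
\[
d:=\inf_{w\in\mathcal W_p\setminus\{\tilde\omega\}}\|w-\tilde\omega\|>0.
\]
Given $\varepsilon\in(0,d/2)$, take $\delta\leq\varepsilon$ from Theorem \ref{thm1} or Theorem \ref{thm2}. Let $\omega_0$ belong to the corresponding perturbation class, with $\|\omega_0-\tilde\omega\|<\delta$. The function $f(t)=\|\omega(t)-\tilde\omega\|$ is continuous by Yudovich's theorem and \eqref{en}. At each time, $\omega(t)$ is at distance less than $\varepsilon$ from some point of $\mathcal W_p$, so either $f(t)<\varepsilon$ or $f(t)>d-\varepsilon>\varepsilon$. As $f(0)<\varepsilon$, the first alternative holds for all $t\geq0$.
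\end{proof}

\section{The exponents $0<p\leq1$}

The same argument recovers the results of \cite[Section 5]{W}. For $0<p<1$, let $\tilde u$ be the unique positive solution of \eqref{le} (see \cite{BO}). For $p=1$, let $\tilde u$ be a positive first Dirichlet eigenfunction of $-\Delta$. Put $\tilde\omega=-\Delta\tilde u$, $q=1+1/p$ and $\mathcal S_p=\{w\in L^q(D)\mid\|w\|_q\leq\|\tilde\omega\|_q\}$.

\begin{theorem}
For $0<p\leq1$, the steady solution $\tilde\omega$ is stable in $\|\cdot\|_s$ under perturbations in $L^\infty(D)$ for every $s\in(1,+\infty)$. It is also stable in $\|\cdot\|_E$ under perturbations in $\mathcal S_p\cap L^\infty(D)$.
\end{theorem}

\begin{proof}
If $p=1$, we dilate $D$ so that the first eigenvalue is $1$. This preserves \eqref{ve} and multiplies each norm by a constant. Then $\tilde u$ solves \eqref{le} in all cases. Set $\mathcal L_p=\{\pm\tilde u\}$, $\mathcal W_p=\{\pm\tilde\omega\}$ and $m=\|\nabla\tilde u\|_2^2$. Clearly \eqref{id} and \eqref{M} hold, and $d>0$ in Section 4. So only Lemma \ref{lem} needs a new proof. Let $\|\nabla u\|_2^2=m\leq\|u\|_{p+1}^{p+1}$.

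For $p=1$, the function $u$ attains equality in Poincar\'e's inequality, whence $u=\pm\tilde u$.

For $p<1$, the functional $\mathcal I$ is coercive and weakly lower semicontinuous on $H^1_0(D)$, so it attains its infimum, which is negative. If $v$ is a minimizer, so is $|v|$. Both solve \eqref{le}, and $|v|>0$ in $D$ by the strong maximum principle. Thus the minimizers are exactly $\pm\tilde u$. Since $\mathcal I(u)\leq\frac m2-\frac m{p+1}=\mathcal I(\tilde u)$, we again obtain $u=\pm\tilde u$.
\end{proof}

\end{document}
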